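# Stein variational gradient flow converges in relative entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stein variational gradient descent (SVGD) is designed to minimise the Kullback–Leibler divergence to a target. For kernels regular enough to define the particle method, it has been open whether its mean-field flow does so: the known global results give only weak convergence. We prove that the divergence tends to zero from every initial density of finite entropy. The result holds on the torus in every dimension, for every smooth positive target and every $C^2$ kernel of Matérn or Riesz type. We also prove that weak convergence is uniform on entropy balls, and that the $N$-particle system is consistent without time averaging up to times of order $N$. The proof localises the Fourier representation of the kernel Stein discrepancy along particle trajectories.

## 1. Introduction

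### 1.1 The problem

Let $p=e^{-V}$ be a probability density on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ with $V\in C^\infty$. Let $k(x)=\sum_{\xi\in2\pi\mathbb Z^d}m(\xi)e^{i\xi\cdot x}$, where $m\in C^\infty(\mathbb R^d)$ is even and nonnegative. We assume throughout that, for some $s>1+d/2$,

$$|\partial^\gamma m(\xi)|\le C_\gamma(1+|\xi|)^{-2s-|\gamma|}\ \text{ for all }\gamma,\qquad m(\xi)\ge c|\xi|^{-2s}\ \text{ for }|\xi|\ge1 .$$

Periodic Matérn and Riesz kernels are examples. The condition $s>1+d/2$ says exactly that $k\in C^2$, the usual assumption under which the kernel Stein discrepancy (KSD) of a sample is finite.

The mean-field SVGD flow [1,2,3] is

$$\partial_t\rho+\nabla\cdot(\rho v)=0,\qquad v=v[\rho]=-k*(\nabla\rho+\rho\nabla V).\tag{1}$$

Write $\mathrm{KL}(\rho)=\int\rho\log(\rho/p)$. Then

$$\mathrm{KL}(\rho_t)+\int_0^tI(\rho_{t'})\,dt'=\mathrm{KL}(\rho_0),\qquad I(\rho)=\sum_\xi m(\xi)\Big|\int(i\xi-\nabla V)e^{i\xi\cdot x}d\rho\Big|^2 .\tag{2}$$

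Here $I=\mathrm{KSD}^2$, written in the Fourier form of Wynne, Kasprzak and Duncan [4]. They proposed using this form to analyse the dynamics of SVGD. We use it to answer the basic question about those dynamics: does $\mathrm{KL}(\rho_t)\to0$?

### 1.2 Previous results

**Weak convergence.** The flow converges weakly to $p$ [3,5,8], and (2) gives the rate $O(1/t)$ for time averages of $I$. Neither fact prevents entropy from surviving at ever finer scales. For constant $V$, (1) is the Wasserstein gradient flow of an interaction energy, whose global weak convergence is studied in [9].

**Strong convergence.** Duncan, Nüsken and Szpruch [6] proposed a Stein log-Sobolev inequality and found obstructions to it for regular kernels. Carrillo, Skrzeczkowski and Warnett [7] proved it for kernels with a Coulomb singularity ($s=1$). For $s>1$ the best result is due to Chizat, Colombo, Colombo and Fernández-Real [8], also on the torus. They prove polynomial decay of $\mathrm{KL}(\rho_t)$ when $\rho_0$ lies in a high Sobolev space and $\mathrm{KL}(\rho_0)$ is small in terms of its Sobolev norm. For general data, they point out that one could not even exclude that $I(\rho_t)$ stays small for an arbitrarily long time and then increases significantly.

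**Particles.** Banerjee, Balasubramanian and Ghosal [10] proved convergence of the empirical measure averaged over $t\in[0,N]$; see also [11]. Without averaging, the classical stability estimate reaches only times of order $\log N$. Longer times have required data near equilibrium [12], finite-rank kernels [11], added noise [13], or a kernel built from the eigenfunctions of the target's generator [14].

### 1.3 New results

**Theorem 1.** *If $\mathrm{KL}(\rho_0)<\infty$, then $\mathrm{KL}(\rho_t)\to0$ as $t\to\infty$. In particular, $\rho_t\to p$ in total variation, and*
$$\mathrm{KL}(\rho_0)=\int_0^\infty \mathrm{KSD}^2(\rho_t)\,dt .$$

No smallness, smoothness or positivity of $\rho_0$ is assumed, and $V$ may have any number of modes.

**Theorem 2.** *The only solution $(\rho_t)_{t\le0}$ of (1) with $\sup_t\mathrm{KL}(\rho_t)<\infty$ is $\rho_t\equiv p$. Consequently, for every $h<\infty$,*
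$$\lim_{t\to\infty}\ \sup_{\mathrm{KL}(\rho_0)\le h}\big[W_1(\rho_t,p)+I(\rho_t)\big]=0 .$$

This rules out, on every entropy ball, the arbitrarily late resurgence raised in [8].

The particle system is $\dot x_i=v[\mu^N_t](x_i)$, where $\mu_t^N=\frac1N\sum_i\delta_{x_i(t)}$. Let $\mathcal H_N(t)$ be $1/N$ times the relative entropy of the law of $(x_1(t),\dots,x_N(t))$ with respect to $p^{\otimes N}$.

**Theorem 3.** *Let $t_N\to\infty$.*

*(a) Suppose the particles start i.i.d. from $\rho_0$ with $\mathrm{KL}(\rho_0)<\infty$, and $t_N=o(N)$. Then $\mathcal H_N(t_N)\to0$. In particular, for fixed $l$, the law of $l$ particles at time $t_N$ converges to $p^{\otimes l}$ in relative entropy.*

*(b) Suppose only that $\sup_N\mathcal H_N(0)<\infty$ and $t_N=O(N)$. Then $\mathbb E\,W_1(\mu^N_{t_N},p)\to0$.*

**Optimality and scope.** The hypothesis of Theorem 1 is necessary, since by (2) infinite entropy stays infinite. Theorem 2 fails with $\mathrm{KL}$ in place of $W_1$. Indeed, the densities $\rho_0^n\propto(1+\frac12\sin2\pi nx_1)p$ converge weakly to $p$ and have entropy bounded away from zero. By weak stability and (2), the entropy they lose in any fixed time tends to zero.

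We obtain no explicit rate. We do not treat unbounded domains, Gaussian kernels, discrete time, or particle times $t\gg N$.

### 1.4 Idea of the proof

Put $\beta=s-1$. The linearised flow damps frequency $2^j$ at a rate of order $2^{-2\beta j}$. So by time $t$ it has equilibrated the scales above $t^{-1/(2\beta)}$. The danger is that the flow stirs the density to fine scales faster than this. Identity (2) bounds the accumulated strain $\int_0^t|\nabla v|$ only by $C\sqrt t$, and we need a small multiple of $\log t$.

We construct a local density $\mathcal E$ for the dissipation $I$ and use its integral along a trajectory as a clock. While this clock advances little, the required strain bound holds (Proposition 7). Almost every trajectory has a finite total clock, which gives convergence in total variation. A covering argument (Proposition 9) then prevents entropy from concentrating on a vanishing fraction of the mass.

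The strategy is inspired by $\varepsilon$-regularity theory [15], especially its form along trajectories [16]. We also use Bony's paraproduct decomposition [17] and the bounded-distortion arguments of smooth dynamics.

## 2. Preliminaries

Constants in $\lesssim$, and those written $c,C$, depend only on $d,V,m$. Functions and measures are lifted periodically to $\mathbb R^d$. Set

$$\beta=s-1>\frac d2,\qquad \nu=\frac d{2\beta}<1,\qquad \alpha=\tfrac12\min(1,2\beta-d),\qquad r(T)=T^{-1/(2\beta)} .$$

We have $v[\rho](x)=\int_{\mathbb T^d}\Gamma(x,y)\,d\rho(y)$, where $\Gamma(x,y)=-\nabla k(x-y)-k(x-y)\nabla V(y)$ is of class $C^{1,\alpha}$. Hence

$$\|v[\rho]\|_{C^{1,\alpha}}\le C\quad\text{for every probability measure }\rho.\tag{3}$$

By Dobrushin's theorem [18], (1) has a unique global solution for every initial probability measure, and $W_1(\rho_t,\rho_t')\le e^{Ct}W_1(\rho_0,\rho'_0)$. The empirical measure $\mu_t^N$ is such a solution. The functional $I$ is bounded and weakly continuous.

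A *trajectory* is a solution of $\dot X_t=v_t(X_t)$ in $\mathbb R^d$, and $\Phi_{a,b}$ is the flow map from time $a$ to time $b$. Until Section 9, $\mathbb P$ and $\mathbb E$ refer to the random trajectory with $X_t\sim\rho_t$ modulo $\mathbb Z^d$. Along a trajectory, define

$$Z(a,b)=\int_a^b\nabla\cdot v_t(X_t)\,dt,\qquad \widehat Z(a,b)=\int_a^b(\nabla\cdot v_t-v_t\cdot\nabla V)(X_t)\,dt .$$

Then $e^{Z(a,b)}$ is the Jacobian of $\Phi_{a,b}$ at $X_a$, and $\widehat Z(a,b)=Z(a,b)+V(X_a)-V(X_b)$. Densities satisfy $\rho_b(X_b)=\rho_a(X_a)e^{-Z(a,b)}$. Integration by parts gives $\mathbb E\widehat Z(a,b)=\int_a^bI$, which proves (2).

Write $\sigma=\rho-p$ and $\ell=\|\sigma\|_{H^{-8\beta}}$. Since $v[p]=0$, we have $v=v[\sigma]$ and

$$\partial_t\sigma=-L\sigma-\nabla\cdot(v\sigma),\qquad L\sigma=-\nabla\cdot\big(p\,m(D)(p\nabla(\sigma/p))\big).\tag{4}$$

**Lemma 4.** *We have $\|\sigma\|^2_{H^{-\beta}}+\|v\|^2_{H^{\beta+1}}\lesssim I$. Along any solution, $\int_a^b\ell\,dt\lesssim1+\int_a^bI\,dt$.*

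*Proof.* Regard $I$ as a quadratic form in mean-zero $\sigma\in H^{-\beta}$. Then $\|\sigma\|_{H^{-\beta}}\lesssim\sqrt I+\|\sigma\|_{H^{-s}}$. If $I=0$, then $p\nabla(\sigma/p)$ is a constant vector. Dividing by $p$ and integrating shows that this vector is zero, so $\sigma=0$. Since $H^{-\beta}$ embeds compactly in $H^{-s}$, the lower-order term can be dropped. Also $\|v\|_{H^{\beta+1}}\lesssim\|\sigma\|_{H^{-\beta}}$.

The operator $L$ is an elliptic pseudodifferential operator of order $-2\beta$. It is self-adjoint and nonnegative on $L^2(dx/p)$, with kernel spanned by $p$. It is therefore an isomorphism between the mean-zero subspaces of $H^\gamma$ and $H^{\gamma+2\beta}$ for every $\gamma$. For mean-zero $f$, the spectral theorem gives

$$\|e^{-tL}f\|_{H^{-8\beta}}\lesssim\|L^2e^{-tL}L^2f\|_{L^2}\lesssim(1+t)^{-2}\|f\|_{H^{-4\beta}} .$$

Since $H^\beta$ is an algebra and $4\beta\ge\beta+1$,
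$$\|\nabla\cdot(v\sigma)\|_{H^{-4\beta}}\lesssim\|v\|_{H^\beta}\|\sigma\|_{H^{-\beta}}\lesssim I.$$
Duhamel's formula for (4), with $\|\sigma_a\|_{H^{-4\beta}}\le C$, finishes the proof. ∎

## 3. A local form of the Fourier representation

Time is fixed in this section, and $\rho$ is any probability measure.

### 3.1 Local amplitudes

Fix a smooth radial $0\le\chi\le1$ that equals $1$ on $|\xi|\le1$ and $0$ on $|\xi|\ge2$. Let $S_j=\chi(2^{-j}D)$ for $j\ge0$, let $S_j=0$ for $j<0$, and put $P_j=S_j-S_{j-1}$. For $j\ge0$ write

$$\sigma_j=P_j\sigma,\quad v_j=P_jv,\quad \lambda_j=2^{-2\beta j},$$
$$\langle y\rangle_j=(1+|2^jy|^2)^{1/2},\quad \theta_j^\kappa=2^{jd}\langle\cdot\rangle_j^{-\kappa},\quad\theta_j=\theta_j^{d+1}.$$

Let $q=\beta+d+1$ and $M=2q+d$. Put $\omega_j(y)=\langle y/R\rangle_j^{-M}$, where the constant $R\ge1$ is fixed in Step 1 of Lemma 6. Define

$$\|f\|_{j,x}^2=2^{jd}\int_{\mathbb R^d}\omega_j(y-x)^2|f(y)|^2dy,$$

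with inner product $(\cdot,\cdot)_{j,x}$. The local amplitudes, strain bound and coarse densities are

$$A_j(x)=\|\sigma_j\|_{j,x},\quad \tilde A_j=\sum_i2^{-(4\beta+2)|i-j|}A_i,\quad G=\sum_j\lambda_jA_j,\quad u_j=1+\theta_j^{M+d+1}*\rho .$$

We use three standard facts. The first is the usual kernel estimate for pseudodifferential operators (see [19, Ch. VI]). The others follow from $\langle y+z\rangle_j\le2\langle y\rangle_j\langle z\rangle_j$, the inequalities of Young and Cauchy–Schwarz, and, for (L3), the identity $f=S_{j+1}f$.

* **(L1)** If $\mathcal T$ has a symbol in $S^\gamma_{1,0}$, then for every $\kappa$ the kernel of $P_j\mathcal T$ is $O(2^{j\gamma}\theta^\kappa_j(y-z))$. The kernel of $P_j\mathcal TP_i$ is $O(2^{j\gamma}2^{-\kappa|i-j|}\theta_j^\kappa(y-z))$.
* **(L2)** Convolution with $\theta_j^\kappa$, $\kappa>M+d$, is bounded for $\|\cdot\|_{j,x}$. Also $\|f\|_{j,x}\le2^{M|i-j|}\|f\|_{i,x}$ and $\|\langle\cdot-x\rangle_j^{2q}\|_{j,x}\lesssim1$.
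* **(L3)** If $f$ has spectrum in $|\xi|\le2^{j+1}$, then for $l\le2$,
$$2^{-jl}|\nabla^lf(y)|\lesssim\min\Big\{\langle y-x\rangle_j^M\|f\|_{j,x},\ \langle y-x\rangle_j^{(d+1)/2}(\theta_j*|f|^2)(x)^{1/2}\Big\}.$$

Since $\sigma=\sum_i(P_{i-1}+P_i+P_{i+1})\sigma_i$, (L1) and (L2) give

$$\|P_j\mathcal T\sigma\|_{j,x}\lesssim2^{j\gamma}\tilde A_j(x).\tag{5}$$

The map $\sigma\mapsto v$ has order $-2\beta-1$. So for $l\le2$,

$$|\nabla^lv_j(y)|\lesssim2^{j(l-1)}\lambda_j\tilde A_j(x)\quad\text{if }|y-x|\le2^{-j},\tag{6}$$

$$|\sigma_j|\lesssim u_j\lesssim2^{jd},\qquad|\nabla^lv_j|\lesssim2^{j(l-1)}\lambda_ju_j .\tag{7}$$

If positive numbers $c_j$ satisfy $c_j\le2^{(4\beta+1)|i-j|}c_i$, then

$$\sum_jc_j\tilde A_j\lesssim\sum_jc_jA_j .\tag{8}$$

In particular, the series for $G$ converges uniformly, and $|v|+|\nabla v|\lesssim G\lesssim1$.

### 3.2 Local dissipation

Let $Q_n(x)=x+[-2^{-n},2^{-n}]^d$, and let $\mathcal D_n$ be the set of dyadic cubes of side $2^{-n}$ in $\mathbb T^d$. Define

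$$h_i=\lambda_i|\sigma_i|^2+\lambda_i^{-1}4^i|v_i|^2,\qquad e_n(x)=\ell\,\mathbf 1_{n=0}+\sum_{i\ge n}2^{-(i-n)/4}\,2^{nd}\int_{Q_n(x)}h_i,$$

$$\mathcal E_n=\frac{e_n}{u_n},\qquad \mathcal E=\sum_{n\ge0}\mathcal E_n,\qquad F_j=\sum_i2^{-|i-j|/2}\,\theta_{\min(i,j)}*h_i .$$

Splitting into dyadic shells, and using periodicity outside $Q_0(x)$, gives
$$\theta_l*h_i(x)\lesssim\sum_{n\le l}2^{-(l-n)}2^{nd}\int_{Q_n(x)}h_i.$$
Together with $2^{jd}\omega_j^2\lesssim\theta_j$, this yields

$$\lambda_jA_j^2\lesssim F_j\lesssim\sum_{n\le j}2^{-(j-n)/4}e_n .\tag{9}$$

For a time scale $T>0$, set

$$w_j=w_j(T)=\min(1,T\lambda_j),\qquad Y_T=\sum_jw_jA_j .$$

Thus $Y_T(x)$ measures the deviation of $\rho$ from $p$ near $x$ at scales above $r(T)$.

**Lemma 5.**

*(a) $\displaystyle\int_{\mathbb T^d}\mathcal E\,d\rho\lesssim\sum_n\sum_{Q\in\mathcal D_n}|Q|\sup_Qe_n\lesssim I+\ell$.*

*(b) $\mathcal E_n\lesssim\lambda_nu_n$. In particular, $\mathcal E\lesssim1$.*

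*(c) Suppose $Y_T(x)\le1$. Then at the point $x$,*
$$u_n\lesssim w_n^{-\nu},\qquad \ell+\sum_jw_jF_j\lesssim\mathcal E,\qquad Y_T^2\lesssim T\mathcal E .\tag{10}$$
*Moreover, if $\epsilon\le1$ and $|y-x|\le\epsilon\, r(T)$, then*
$$|\nabla v(y)-\nabla v(x)|\lesssim\epsilon^\alpha\big(G(x)+1/T\big).\tag{11}$$

*Proof.* (a) On $Q\in\mathcal D_n$ we have $u_n\gtrsim\rho(Q)/|Q|$, which gives the first inequality. By bounded overlap, the middle expression is $\lesssim\ell+\sum_i\int_{\mathbb T^d}h_i$. By Lemma 4, $\sum_i\int_{\mathbb T^d} h_i\lesssim I$.

(b) By (7), $h_i\lesssim\lambda_iu_i^2$. For $i\ge n$,

$$\sup_{Q_n(x)}u_i\lesssim2^{d(i-n)}u_n(x),\qquad 2^{nd}\int_{Q_n(x)}u_i\lesssim u_n(x).\tag{12}$$

The second bound uses $\theta_n^\kappa*\theta_i^\kappa\lesssim\theta_n^\kappa$ for $\kappa>d$. Since $\ell\lesssim1$ and $2\beta>d$, we get $e_n\lesssim\sum_{i\ge n}\lambda_i2^{d(i-n)}u_n^2\lesssim\lambda_nu_n^2$.

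(c) Take a Schwartz function $\zeta\ge0$ with $\zeta(0)>0$ and spectrum in the unit ball. The kernel defining $u_n$ is comparable to its convolution with $2^{nd}\zeta(2^n\cdot)$, and this convolution annihilates $\sigma-S_n\sigma$. By (L3),

$$u_n(x)\lesssim1+\sum_{i\le n}\theta_n^{M+d+1}*|\sigma_i|(x)\lesssim1+\sum_{i\le n}A_i(x).$$

So $u_n(x)\lesssim1$ whenever $T\lambda_n\ge1$. If $T\ge1$, apply (12) from the largest such $n$. If $T<1$, use $u_i\lesssim2^{id}$. In both cases,

$$u_i\lesssim w_i^{-\nu}\quad\text{on }B(x,r(T)),\text{ for all }i.\tag{13}$$

Since $w_n$ is nonincreasing in $n$, (9) now gives $F_j\lesssim w_j^{-\nu}\sum_{n\le j}2^{-(j-n)/4}\mathcal E_n$ at $x$. Also $\ell\lesssim\mathcal E_0$. This proves the second bound in (10). The third follows from

$$Y_T\lesssim(T\mathcal E)^{1/2}\sum_jw_j^{1-\nu/2}(T\lambda_j)^{-1/2}\lesssim(T\mathcal E)^{1/2},$$

where the sum is bounded because $\nu<1$.

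For (11), write $r=r(T)$, so that $T\lambda_i=(2^ir)^{-2\beta}$. By (6) and (8), the shells with $2^ir\le1$ contribute $\lesssim\epsilon G(x)$. By (7) and (13), each remaining shell contributes

$$\lesssim(2^i\epsilon r)^\alpha\lambda_i(2^ir)^d=\epsilon^\alpha T^{-1}(2^ir)^{\alpha+d-2\beta}.$$

These terms are summable because $\alpha<2\beta-d$. ∎

## 4. One frequency shell along a trajectory

**Lemma 6.** *Along any trajectory, with all quantities evaluated at $(t,X_t)$, for almost every $t$,*
$$\frac d{dt}A_j\le-c\lambda_jA_j+C2^{-j}\lambda_j\tilde A_j+CG\tilde A_j+CF_j .$$

The point is that the strain enters only through its bound $G$ at the trajectory itself. All strain elsewhere is charged to the dissipation term $F_j$.

*Proof.* Write $x=X_t$ and $\bar v=S_{j-3}v$. By (4),

$$\tfrac12\tfrac d{dt}A_j^2=(\sigma_j,\ \partial_t\sigma_j+v(x)\cdot\nabla\sigma_j)_{j,x}=-(\sigma_j,\ P_jL\sigma+N_1+N_2+N_3+N_4)_{j,x},$$

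where

$$\begin{aligned}
N_1&=(\bar v-\bar v(x))\cdot\nabla\sigma_j,& N_2&=P_j\nabla\cdot(\bar v\sigma)-\bar v\cdot\nabla\sigma_j,\\
N_3&=-(v-\bar v)(x)\cdot\nabla\sigma_j,& N_4&=P_j\nabla\cdot((v-\bar v)\sigma).
\end{aligned}$$

**Step 1: the linear term.** Put $m_2(\xi)=|\xi|^2m(\xi)$. The operator $L-p\,m_2(D)$ has order $-2\beta-1$. The kernel of $[P_j,p]$ is $O(2^{-j}\theta_j^\kappa)$. When this commutator acts on $m_2(D)\sigma_i$ with $|i-j|>2$, only frequencies of $p$ of size $\gtrsim2^{\max(i,j)}$ contribute. Since $p$ is smooth, this gains any power of $2^{-\max(i,j)}$. So (5) and (L2) give

$$\|P_jL\sigma-p\,m_2(D)\sigma_j\|_{j,x}\lesssim2^{-j}\lambda_j\tilde A_j .$$

For $j\ge2$, let $\varphi_j\ge0$ be the symbol of $P_{j-1}+P_j+P_{j+1}$. On its support, $m_2\ge c_0\lambda_j$. Therefore

$$m_2(D)\sigma_j=\lambda_j(c_0\sigma_j+\psi_j*\sigma_j),\qquad\widehat\psi_j=(m_2/\lambda_j-c_0)\varphi_j\ge0,\qquad|\psi_j|\le C_\kappa\theta_j^\kappa .$$

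Let $W=\omega_j(\cdot-x)\sqrt p$. With $C$ independent of $R$,

$$|W(y)/W(z)-1|\le C(R^{-1}+2^{-j})\langle y-z\rangle_j^{M+1}.$$

Since $\int W\sigma_j\;\psi_j*(W\sigma_j)\ge0$, Young's inequality gives

$$\int W^2\sigma_j\,(\psi_j*\sigma_j)\ge-C(R^{-1}+2^{-j})\int W^2\sigma_j^2 .$$

Fix $R$ so that $C/R\le c_0/2$. Then

$$-(\sigma_j,P_jL\sigma)_{j,x}\le-c\lambda_jA_j^2+C2^{-j}\lambda_jA_j\tilde A_j .$$

For $j<2$, the same bound follows from (5) after increasing $C$.

**Step 2: the low-frequency velocity.** We claim that for every $y$,

$$|\nabla\bar v(y)|\lesssim G(x)+(\lambda_jF_j(x))^{1/2}\langle y-x\rangle_j^q .\tag{14}$$

Consider $v_i$ with $i\le j-3$. If $|y-x|\le2^{-i}$, use (6). These terms sum to $\lesssim G(x)$. Otherwise, (L3) gives

$$|\nabla v_i(y)|\lesssim(\lambda_i\,\theta_i*h_i(x))^{1/2}(2^i|y-x|)^q\le2^{(\beta+\frac14-q)(j-i)}(\lambda_jF_j(x))^{1/2}\langle y-x\rangle_j^q .$$

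This is summable in $i$, which proves (14). By (L3) we also have

$$|\sigma_i(y)|\lesssim(F_j(x)/\lambda_j)^{1/2}\langle y-x\rangle_j^{q}\quad\text{for }|i-j|\le2.\tag{15}$$

**Step 3: the terms $N_1,N_2,N_3$.** Integrate by parts in $(\sigma_j,N_1)_{j,x}$, and use $|y||\nabla\omega_j(y)|\le M\omega_j(y)$. By (14), (15) and (L2),

$$|(\sigma_j,N_1)_{j,x}|\lesssim GA_j^2+F_jA_j\|\langle\cdot-x\rangle_j^{2q}\|_{j,x}\lesssim A_j(GA_j+F_j).$$

Let $K_j$ be the convolution kernel of $P_j$. By the location of the spectra,

$$N_2(y)=\sum_{|i-j|\le2}\int\nabla K_j(y-z)\cdot(\bar v(z)-\bar v(y))\,\sigma_i(z)\,dz .$$

By (14),
$$|\bar v(z)-\bar v(y)|\lesssim|y-z|\big(G+(\lambda_jF_j)^{1/2}\langle y-x\rangle_j^q\langle y-z\rangle_j^q\big).$$
So (15) and (L2) give $\|N_2\|_{j,x}\lesssim G\tilde A_j+F_j$.

By (6) and (8), $|(v-\bar v)(x)|\lesssim2^{-j}G$. Hence $\|N_3\|_{j,x}\lesssim GA_j$.

**Step 4: the term $N_4$.** By the location of the spectra,
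$$N_4=\sum_{i\ge j-2}\ \sum_{l\le i+4}P_j\nabla\cdot(v_i\sigma_l).$$
The definition of $h_i$ gives $2^j|v_i\sigma_l|\le2^{j-i}2^{-\beta(i-l)}(h_i+h_l)$. Since $\beta>1/2$, summation yields

$$|N_4(y)|\lesssim\sum_l2^{-|l-j|/2}\,\theta_j^{2d+2}*h_l(y)\lesssim F_j(x)\langle y-x\rangle_j^{d+1}.$$

In the last step, for $l\ge j$ we shifted the kernel from $y$ to $x$. For $l<j$ we used $h_l(z)\lesssim\langle z-x\rangle_j^{d+1}\theta_l*h_l(x)$, which follows from (L3). Thus $\|N_4\|_{j,x}\lesssim F_j$.

Finally, $A_j(t,X_t)$ is Lipschitz in $t$. Where it is positive, divide by it. On its zero set its derivative vanishes almost everywhere, and the claimed bound is nonnegative. ∎

## 5. Quiet intervals

Define the *clock* of a trajectory by

$$\Theta(a,b)=\int_a^b\mathcal E(t,X_t)\,dt .$$

Lemmas 4 and 5(a) give

$$\mathbb E\,\Theta(a,b)\lesssim\int_a^b(I+\ell)\,dt\lesssim1+\mathrm{KL}(\rho_a).\tag{16}$$

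**Proposition 7.** *There are constants $\eta>0$ and $\epsilon_0\in(0,\frac14]$ with the following property. Call $[a,b]$ quiet for $X$ if $\Theta(a,b)\le2\eta$. On a quiet interval, for $a<t\le t'\le b$:*

*(i) $Y_{t-a}(t,X_t)\le1$.*

*(ii) $\displaystyle\int_t^{t'}G\lesssim\sqrt\eta\,\Big(1+\log\frac{t'-a}{t-a}\Big)$, with $G$ evaluated along $X$.*

*(iii) Let $X'$ be any other trajectory, and put $\Delta_t=|X'_t-X_t|$. If $\Delta_b\le\epsilon\,r(b-a)$ with $\epsilon\le2\epsilon_0$, then*
$$\Delta_t\le2\Delta_b\Big(\frac{b-a}{t-a}\Big)^{1/(4\beta)},\qquad\int_a^b|\nabla v_t(X_t')-\nabla v_t(X_t)|\,dt\lesssim\epsilon^\alpha .$$

*Proof.* Put $T=t-a$ and $Y(t)=Y_T(t,X_t)$. This function is continuous, and $Y\le TG\lesssim T$, so $Y(a+)=0$.

Multiply Lemma 6 by $w_j(T)$ and sum over $j$. Using $w_j'\le w_j/T$ and (8), we obtain, in time-integrated form,

$$\dot Y\le\frac YT-\sum_j(c-C2^{-j})w_j\lambda_jA_j+CGY+C\sum_jw_jF_j .$$

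For the finitely many $j$ with $C2^{-j}>c/2$, we have $A_j\lesssim\ell$. Also $\sum_jw_j\lambda_jA_j\ge G-Y/T$. So there is a constant $y_0\in(0,1]$ such that, while $Y\le y_0$, (10) gives

$$\dot Y+cG\le CY/T+C\mathcal E.\tag{17}$$

In particular, $Y$ is continuous and of bounded variation there, so the chain rule applies. Multiply (17) by $Y$ and use $Y^2\lesssim T\mathcal E$ from (10). This gives $\frac d{dt}Y^2\le C\mathcal E$, and hence

$$Y(t)^2\le C\,\Theta(a,t)\le2C\eta .$$

For small $\eta$, the value $y_0$ is never reached. This proves (i). Integrating (17) proves (ii), with a constant independent of $\eta$.

For (iii), move backward from $b$. As long as $\Delta_t\le4\epsilon_0r(T)$, (11) gives $|\dot\Delta|\le C(G+\epsilon_0^\alpha/T)\Delta$. By (ii), for small $\eta$ and $\epsilon_0$,

$$\Delta_t\le\tfrac32\Delta_b\Big(\frac{b-a}{T}\Big)^{1/(4\beta)},\qquad\text{so}\qquad\frac{\Delta_t}{r(T)}\le\tfrac32\epsilon\Big(\frac T{b-a}\Big)^{1/(4\beta)}\le3\epsilon_0 .$$

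These bounds therefore hold on all of $(a,b]$. On the range $2^{-l-1}\le T/(b-a)\le2^{-l}$, (11) and (ii) bound the last integral in (iii) by $C\epsilon^\alpha2^{-l\alpha/(4\beta)}$. Sum over $l\ge0$. ∎

From now on, $\eta$ and $\epsilon_0$ are fixed.

## 6. A maximal inequality for compression

Write $z^-=\max(-z,0)$. Let $K$ be a large constant, fixed in the proof of Proposition 9. For a time $a$, a trajectory $X$ and an integer $T\ge1$, put

$$U(X,T)=\Phi_{a,a+T}^{-1}\,B\big(X_{a+T},\epsilon_0r(T)\big).$$

Call $T$ *eligible for $(a,n)$* if $[a,a+T]$ is quiet for $X$ and $U(X,T)\subset B(X_a,K2^{-n})$. Let $D_n(a)$ be the supremum of $Z(a,a+T)^-$ over eligible $T$, or $0$ if there is none.

**Lemma 8.** *For $Q\in\mathcal D_n$ and $\Lambda\ge0$,*
$$\mathbb P\big(X_a\in Q,\ D_n(a)>\Lambda\big)\le C_Ke^{-\Lambda}|Q| .$$

*Proof.* Lift $Q$ to one cube in $\mathbb R^d$. For each trajectory $X$ in the event, choose an eligible $T$ with $Z(a,a+T)<-\Lambda$. For $T=1,2,\dots$ in turn, select a maximal family of trajectories with that value of $T$ whose sets $U$ are disjoint from each other and from those already selected. These sets are open, so the selection is countable.

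Every trajectory $X$ in the event has a selected $X'$ with $T'\le T$ and $U(X,T)\cap U(X',T')\ne\emptyset$. Follow a point of this intersection to time $a+T'$. It is then within $\epsilon_0r(T')$ of $X'$. By Proposition 7(iii), it is within
$$2\epsilon_0r(T)(T/T')^{1/(4\beta)}\le2\epsilon_0r(T')$$
of $X$. Hence $X_{a+T'}\in B(X'_{a+T'},r(T'))$.

By Proposition 7(i) and the first bound in (10), this ball has $\rho_{a+T'}$-mass $\lesssim r(T')^d$. By Proposition 7(iii), the Jacobian of $\Phi_{a,a+T'}$ is $\lesssim e^{-\Lambda}$ throughout $U(X',T')$. So $r(T')^d\lesssim e^{-\Lambda}|U(X',T')|$.

The selected sets $U$ are disjoint and lie within distance $K2^{-n}$ of $Q$. Summing over them proves the lemma. ∎

**Proposition 9.** *For every solution, every $b>0$ and every $\Lambda\ge0$,*
$$\mathbb E\Big(\sup_{0\le t\le b}Z(0,t)^--\Lambda\Big)_+\lesssim e^{-\Lambda}+\int_0^b(I+\ell)\,dt .$$

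*Proof.* Fix a trajectory and a time $t^*\le b$. Choose $0=a_0<\dots<a_l\le t^*$ with $\Theta(a_{i-1},a_i)=\eta$ and $\Theta(a_l,t^*)<\eta$.

**Step 1: choosing a time in each interval.** Fix $1\le i\le l$. Put $\tau^*=a_i-a_{i-1}$, and write $\tau=t-a_{i-1}$ for $t\in(a_{i-1},a_i]$. For a constant $K'\ge1$, call the pair $(t,n)$ *admissible* if

$$(\tau\tau^*)^{-1/2}\le K'\lambda_n .$$

A non-admissible pair has $\tau\lambda_n<(\tau/\tau^*)^{1/2}/K'\le1$. For such a pair, Lemma 5(b,c) and Proposition 7(i) give $\mathcal E_n\lesssim\tau^{-1}(\tau\lambda_n)^{1-\nu}$. So the non-admissible pairs contribute at most

$$C(K')^{\nu-1}\int_0^{\tau^*}\Big(\frac\tau{\tau^*}\Big)^{(1-\nu)/2}\frac{d\tau}\tau\lesssim(K')^{\nu-1}$$

to $\Theta(a_{i-1},a_i)$. Fix $K'$ so that this is at most $\eta/2$. The admissible pairs then contribute at least $\eta/2$. Hence one of them, $(t_i,n_i)$, satisfies

$$D_{n_i}(t_i)\le\frac2\eta\int_{a_{i-1}}^{a_i}\sum_n\mathcal E_n(t,X_t)D_n(t)\,dt .\tag{18}$$

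**Step 2: compression between the chosen times.** Put $t_{l+1}=t^*$. We claim that for $1\le i\le l$,

$$Z(t_i,t_{i+1})^-\le C+D_{n_i}(t_i).\tag{19}$$

The interval $[a_{i-1},t_{i+1}]$ is quiet. Let $\tau=t_i-a_{i-1}$ and $T=\lfloor t_{i+1}-t_i\rfloor$. By (3), replacing $t_{i+1}$ by $t_i+T$ changes $Z$ by at most $C$. If $T\le\tau$, Proposition 7(ii) gives $|Z(t_i,t_i+T)|\le C$.

Suppose $T>\tau$. Then $T\ge1$, $\tau^*\le\tau+T+1\le3T$, and $r(T)\le2r(T+\tau)$. Apply Proposition 7(iii) on $[a_{i-1},t_i+T]$. It shows that the set $U(X,T)$, taken at time $t_i$, lies within distance

$$2\epsilon_0r(T)(2T/\tau)^{1/(4\beta)}\lesssim(\tau\tau^*)^{-1/(4\beta)}\le(K')^{1/(2\beta)}2^{-n_i}$$

of $X_{t_i}$. So for a large enough constant $K$, the integer $T$ is eligible for $(t_i,n_i)$. This proves (19).

The initial interval $[0,t_1]$ is also quiet. If $T=\lfloor t_1\rfloor\ge1$, use Proposition 7(iii) down to time $1$, and then (3). This shows that $T$ is eligible for $(0,0)$ when $K$ is large. Hence $Z(0,t_1)^-\le C+D_0(0)$.

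**Step 3: taking expectations.** Add these bounds, using (18) and $l\le\Theta(0,b)/\eta$. Since $t^*$ was arbitrary,

$$\sup_{t\le b}Z(0,t)^-\le C+D_0(0)+C\int_0^b\sum_n\mathcal E_n(t,X_t)\big(1+D_n(t)\big)\,dt .$$

By Lemma 8, $\mathbb E(C+D_0(0)-\Lambda)_+\lesssim e^{-\Lambda}$. Since $\mathcal E_n\le e_n$, Lemma 8 also gives

$$\mathbb E\big[\mathcal E_n(t,X_t)D_n(t)\big]\lesssim\sum_{Q\in\mathcal D_n}|Q|\sup_Qe_n(t,\cdot).$$

Lemma 5(a) completes the proof. ∎

## 7. Proof of Theorem 1

**Step 1: equilibrium at coarse scales.** Since $\int_0^\infty I<\infty$, there are times $t_n\to\infty$ with $t_nI(\rho_{t_n})\to0$. Choose $\epsilon_n\to0$ so slowly that $r_n=\epsilon_nr(t_n)$ satisfies $r_n^{-2\beta}I(\rho_{t_n})\to0$. Let $\phi_n$ be a standard even mollifier supported in $B(0,r_n)$. By Lemma 4, $\|\phi_n*(\rho_{t_n}-p)\|_{L^2}^2\lesssim r_n^{-2\beta}I(\rho_{t_n})$. Thus

$$\phi_n*\rho_{t_n}\to p\quad\text{in }L^1(\mathbb T^d).\tag{20}$$

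**Step 2: no structure survives at finer scales.** Fix $\delta>0$ and a continuous, strictly positive probability density $g_0$ with $\|g_0-\rho_0\|_{L^1}\le\delta$. Let $g_t$ be its push-forward by the flow $\Phi_{0,t}$ of the solution $\rho_t$. Then $\|g_t-\rho_t\|_{L^1}\le\delta$ for all $t$.

By (16), almost every trajectory $X$ has a time $a$ with $\Theta(a,\infty)\le2\eta$. Let $X'$ be any trajectory with $|X'_{t_n}-X_{t_n}|\le r_n$, and let $Z'$ be its logarithmic Jacobian. For large $n$, Proposition 7(iii) gives

$$|X'_{a+1}-X_{a+1}|\le2\epsilon_n,\qquad|Z'(a,t_n)-Z(a,t_n)|\lesssim\epsilon_n^\alpha .$$

Apply (3) on the fixed interval $[0,a+1]$. It follows that $X'_0-X_0\to0$ and $Z'(0,t_n)-Z(0,t_n)\to0$, uniformly over such $X'$. Since $g_t(X'_t)=g_0(X_0')e^{-Z'(0,t)}$,

$$\frac{g_{t_n}(X_{t_n})}{\phi_n*g_{t_n}(X_{t_n})}\to1\quad\text{almost surely.}$$

So the set $\{g_{t_n}\le(1+\delta)\phi_n*g_{t_n}\}$ has $\rho_{t_n}$-mass tending to $1$. On this set, omitting the time index,

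$$\rho-p\le|\rho-g|+\delta\,\phi_n*g+|\phi_n*(g-\rho)|+|\phi_n*\rho-p| .$$

Off the set, use $(\rho-p)_+\le\rho$. By (20), $\limsup_n\int(\rho_{t_n}-p)_+\le3\delta$. Since $\delta$ was arbitrary, $\rho_{t_n}\to p$ in $L^1$.

**Step 3: no entropy concentrates.** We have $\mathbb E|1-(p/\rho_{t_n})(X_{t_n})|\le\|\rho_{t_n}-p\|_{L^1}$. Hence $\log(\rho_{t_n}/p)(X_{t_n})\to0$ in probability. Moreover, for all $t$,

$$\log\frac{\rho_t}p(X_t)\le\log_+\rho_0(X_0)+\|V\|_\infty+\sup_{t'\ge0}Z(0,t')^- .$$

The right side is integrable, by Proposition 9 and (16). Dominated convergence for the positive parts gives

$$0\le\mathrm{KL}(\rho_{t_n})\le\mathbb E\log_+\frac{\rho_{t_n}}p(X_{t_n})\to0 .$$

Since $\mathrm{KL}(\rho_t)$ is nonincreasing, it tends to zero. The other two assertions follow from Pinsker's inequality and (2). ∎

## 8. Proof of Theorem 2

Let $(\rho_t)_{t\le0}$ be a solution with bounded entropy. By (16), $\int_{-\infty}^0(I+\ell)<\infty$, and almost every trajectory has a time $b<0$ with $\Theta(-\infty,b)\le2\eta$. Apply Proposition 7(i,ii) with arbitrary $a<b$. This gives

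$$Y_T(t,X_t)\le1\ \text{ for all }T>0,\ t\le b,\qquad\int_{-\infty}^bG\lesssim1 .$$

So $\widehat Z(-\infty,t)$ exists almost surely, and it tends to $0$ as $t\to-\infty$.

**Step 1: $\mathbb E\,e^{\widehat Z(-\infty,0)}\le1$.** As in Section 7, choose $t_n\to-\infty$ and $r_n=\epsilon_nr(|t_n|)$, with $\epsilon_n\to0$, such that (20) holds. Let $J_n(y)$ be the value of $e^{\widehat Z(t_n,0)}$ for the trajectory that is at $y$ at time $t_n$. A change of variables gives $\int_{\mathbb T^d} J_n\,p=1$.

Suppose $|X'_{t_n}-X_{t_n}|\le r_n$. Apply (11) with $T=|t_n|$ on $[t_n,b]$, where $\int(G+1/T)\lesssim1$. For large $n$, Grönwall's inequality keeps $X'$ within $Cr_n$ of $X$ on this interval. By (11) again, their logarithmic Jacobians over it differ by $O(\epsilon_n^\alpha)$. On the fixed interval $[b,0]$, use (3). We conclude that, almost surely, $J_n\to e^{\widehat Z(-\infty,0)}$ uniformly on $B(X_{t_n},r_n)$.

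By bounded convergence and (20), for each $\Lambda>0$,

$$\mathbb E\min\big(e^{\widehat Z(-\infty,0)},\Lambda\big)=\lim_n\int_{\mathbb T^d}\min(J_n,\Lambda)\;\phi_n*\rho_{t_n}\le1 .$$

Let $\Lambda\to\infty$.

**Step 2: the solution is stationary.** Since $z\le e^z-1$,
$$\widehat Z(t,0)\le e^{\widehat Z(-\infty,0)}-1+\widehat Z(-\infty,t)^- .$$
Take expectations and use Step 1. Then apply Proposition 9 on $[a,t]$, recalling that $|\widehat Z-Z|\le C$, and let $a\to-\infty$ with Fatou's lemma. This gives

$$\int_t^0I\le\mathbb E\,\widehat Z(-\infty,t)^-\le\mathbb E\min\big(\widehat Z(-\infty,t)^-,\Lambda\big)+Ce^{-\Lambda}+C\int_{-\infty}^t(I+\ell).$$

Let $t\to-\infty$ and then $\Lambda\to\infty$. We obtain $I\equiv0$, so $\rho_t\equiv p$.

**Step 3: uniform convergence.** Take solutions $\rho^n$ with $\mathrm{KL}(\rho_0^n)\le h$, and any times $t_n\to\infty$. By (3), the curves $t\mapsto\rho^n_{t_n+t}$ are uniformly Lipschitz in $W_1$. So every subsequence has a further subsequence converging locally uniformly to a solution on $(-\infty,0]$. By lower semicontinuity, this limit has entropy at most $h$, so it equals $p$. Thus $\rho_{t_n}^n\to p$ weakly, which proves the second assertion. ∎

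## 9. Proof of Theorem 3

We use the joint entropy computation of [10]. The divergence of the $N$-particle vector field with respect to $p^{\otimes N}$ is

$$NI(\mu^N)+\frac1N\sum_i(\nabla_y\cdot\Gamma)(x_i,x_i)=NI(\mu^N)+O(1).$$

A change of variables therefore gives

$$\mathcal H_N(t)\le\mathcal H_N(0)-\int_0^t\mathbb E\,I(\mu^N_{t'})\,dt'+\frac{Ct}N .\tag{21}$$

**(a)** Here $\mathcal H_N(0)=\mathrm{KL}(\rho_0)$. For fixed $T$, Dobrushin's estimate and the law of large numbers give $\int_0^T\mathbb EI(\mu_t^N)\,dt\to\int_0^TI(\rho_t)\,dt$. By (21) and (2),

$$\limsup_N\mathcal H_N(t_N)\le\mathrm{KL}(\rho_0)-\int_0^TI(\rho_t)\,dt=\mathrm{KL}(\rho_T).$$

By Theorem 1, the right side tends to zero as $T\to\infty$. By exchangeability and superadditivity, the relative entropy of $l$ particles is at most $N\mathcal H_N/\lfloor N/l\rfloor$, which also tends to zero.

**(b)** By (21), there is $h<\infty$ with $\mathcal H_N(t)\le h$ for all $N$ and all $t\le t_N$. The random curves $t\mapsto\mu^N_{t_N+t}$ are uniformly Lipschitz in $W_1$, so their laws are tight. Any limit in law is a random solution $(\mu_t)_{t\le0}$ of (1).

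Let $f_1,\dots,f_l$ be continuous functions with $\int e^{f_i}p=1$. Under $p^{\otimes N}$, the variable $\exp(N\max_i\int f_i\,d\mu^N)$ has mean at most $l$. The entropy inequality gives

$$\mathbb E\max_{i\le l}\int f_i\,d\mu^N_{t_N+t}\le h+\frac{\log l}N .$$

Let $N\to\infty$ along the subsequence, and then exhaust a countable dense family of such functions. The variational formula for relative entropy yields $\mathbb E\,\mathrm{KL}(\mu_t)\le h$ for every $t\le0$.

Since $\mathrm{KL}(\mu_t)$ is nonincreasing in $t$, monotone convergence gives $\sup_t\mathrm{KL}(\mu_t)<\infty$ almost surely. By Theorem 2, $\mu_t\equiv p$ almost surely. Hence $\mu_{t_N}^N\to p$ in probability. Since $W_1$ is bounded on the torus, $\mathbb EW_1(\mu^N_{t_N},p)\to0$. ∎
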